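\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dtv}{d_{\mathrm{TV}}(\PP,\QQ)}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
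\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Comp}{\mathrm{Compress}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximating Total Variation Distance Between\\ Mixtures of Product Distributions in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider relative approximation of the total variation distance between two mixtures $\PP$ and $\QQ$ of product distributions over $[q]^n$, with $K$ components in total. We give a deterministic algorithm that computes $\dtv$ up to a factor $1\pm\eps$ in time $O(nqK^2\log K)+(K/\eps)^{O(K)}$, and a randomized algorithm that does so in time $O(nqK^2\log K)+(K/\eps)^{O(1)}$. The best earlier deterministic and randomized bounds grow with the dimension as $n^{2K+1}$ and $n^3$, respectively, and linear dependence on $nq$ is optimal. For very small $\eps$, we give a second randomized algorithm, with running time $K^{O(1)}nq\log^2(2nq)/\eps^2$.
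\end{abstract}

\section{Introduction}

For distributions $\PP$ and $\QQ$ on a finite set $\Omega$, the \emph{total variation distance (TV-distance)} is
\[
\dtv=\frac12\sum_{x\in\Omega}|\PP(x)-\QQ(x)|.
\]
It is the largest advantage with which a test can tell the two distributions apart from one sample. When the distributions are high-dimensional and succinctly described, the sum has exponentially many terms, and its value may be exponentially small.

Exact evaluation is $\#\mathsf{P}$-hard already for product distributions over $[q]^n$~\cite{BGM23}, so recent work has concentrated on \emph{relative error}. For product distributions, Feng, Guo, Jerrum, and Wang~\cite{FGJW23} found an FPRAS. Feng, Liu, and Liu~\cite{FLL24} found a deterministic algorithm whose running time is roughly quadratic in $n$. Anand, Benford, and Guo~\cite{ABG26} then reduced the randomized running time to $O(nq/\eps^2)$ and proved an $\Omega(nq)$ lower bound.

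This paper concerns \emph{mixtures of product distributions}, in which a hidden index selects one of several product distributions and thereby correlates all the coordinates.

\begin{problem}\label{prob:main}
Relative approximation of the TV-distance for mixtures.
\begin{itemize}
\item \textbf{Input}: a number $\eps\in(0,1)$, and the mixing weights and one-coordinate marginals of
\[
\PP=\sum_{s=1}^{k_1}\alpha^{(s)}\bigotimes_{i=1}^n\PP^{(s)}_i
\qquad\text{and}\qquad
\QQ=\sum_{t=1}^{k_2}\beta^{(t)}\bigotimes_{i=1}^n\QQ^{(t)}_i
\]
over $[q]^n$. We write $K=k_1+k_2\ge2$, so the input consists of $O(nqK)$ numbers.
\item \textbf{Output}: a number $\hat d$ with $|\hat d-\dtv|\le\eps\,\dtv$.
\end{itemize}
\end{problem}

Whether $\PP=\QQ$ can be decided in polynomial time~\cite{BGM25}. Feng, Fu, Yang, and Zhang~\cite{FFYZ26} gave the first FPRAS for Problem~\ref{prob:main} with constant $K$, running in time $O(q^2(nq)^{2K-2}/\eps^2)$. They asked for a deterministic algorithm and for a better dependence on $K$. Fu~\cite{Fu26} gave a deterministic algorithm with running time $\widetilde O_K(nq(n/\eps)^{2K})$. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} gave an FPRAS that is polynomial in $K$ as well. It keeps about $Kn^2/\eps^2$ vectors in each of $n$ steps, so its running time is cubic in $n$.

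We show that the problem can be solved deterministically in time linear in $nq$. The error bound, and all exponential dependence on $K$, appear only in an additive term that does not involve $n$ or $q$.

\begin{theorem}\label{thm:det}
A deterministic algorithm solves Problem~\ref{prob:main} in time
\[
O(nqK^2\log K)+(K/\eps)^{O(K)}.
\]
\end{theorem}

The constants hidden in our bounds are absolute. As in~\cite{ABG26,BCFM26,Fu26}, running times count operations on real numbers, and we do not analyze bit complexity.\footnote{Arithmetic, comparisons, square roots, and drawing a uniform real from $[0,1]$ have unit cost. So does rounding to an integer, which we apply only to numbers bounded by the stated running time. Logarithms occur only in the choice of parameters, where upper bounds within a constant factor suffice.}

Theorem~\ref{thm:det} removes $K$ from the exponent of $n$. For fixed $\eps$, the running time is polynomial up to $K=O(\log n/\log\log n)$, whereas the bound of~\cite{Fu26} is polynomial only for constant $K$. For fixed $K$ and $\eps$ it matches the lower bound of~\cite{ABG26}. To our knowledge, no deterministic linear-time algorithm was known even for two product distributions.

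Only one subroutine of the algorithm is exponential in $K$. Replacing it by random sampling gives our second result.

\begin{theorem}\label{thm:rand}
A randomized algorithm solves Problem~\ref{prob:main} with probability at least $99\%$ in time
\[
O(nqK^2\log K)+(K/\eps)^{O(1)}.
\]
\end{theorem}

The constants in the exponents of these two theorems are large, and we have not optimized them. Earlier bounds can therefore be smaller when $K/\eps$ is polynomially large in $n$. Our last result covers small $\eps$. It keeps the $\eps^{-2}$ dependence of~\cite{FFYZ26,BCFM26} and is nearly linear in $nq$.

\begin{theorem}\label{thm:particle}
A randomized algorithm solves Problem~\ref{prob:main} with probability at least $99\%$ in time $K^{O(1)}\cdot nq\log^2(2nq)/\eps^2$.
\end{theorem}

Section~\ref{sec:overview} outlines the ideas. Theorems~\ref{thm:det} and~\ref{thm:rand} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:particle} in Section~\ref{sec:particle}.

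\paragraph{Open problems}
We do not obtain a deterministic algorithm that is polynomial in $K$, and this question from~\cite{Fu26} remains open. An intermediate goal is deterministic time $g(K)\cdot\mathrm{poly}(n,q,1/\eps)$ for some function $g$. Our proofs reorder the coordinates and use their independence within each component. It would be interesting to know whether linear time is also possible for the mixtures of Markov chains of~\cite{Fu26} or the probabilistic circuits of~\cite{BCFM26}.

\section{Technical Overview}\label{sec:overview}

\subsection{Approximating the TV-distance via compressed lists}

Let $p_i(c)\in\R^K$ collect the probabilities of symbol $c$ at coordinate $i$ under the $K$ components, and let $\gamma=(\alpha,-\beta)$. Writing $\circ$ for the entrywise product,
\[
\PP(x)-\QQ(x)=\ip{\gamma}{p_1(x_1)\circ\dots\circ p_n(x_n)}.
\]
The algorithms of~\cite{Fu26,BCFM26} build the list of these products one coordinate at a time. After each coordinate they compress the list, approximately preserving $\sum_u|\ip zu|$ for every $z$. There are $n$ compressions, so each is run with accuracy about $\eps/n$, and this is why the list size depends on $n$. We use the same framework with only $\mathrm{poly}(K,1/\eps,\log nq)$ compressions.

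\subsection{Most coordinates have a small effect}

After normalization, coordinate $i$ multiplies the list by $\one+v_i$, where $v_i$ is a random vector with mean zero. Small entries of $v_i$ do not imply a small relative effect, because the components may cancel almost completely. We measure $v_i$ instead by the operator norm of multiplication by $v_i$, with respect to the norm $z\mapsto\sum_u|\ip zu|$ of the current list.

Our main structural result is Lemma~\ref{lem:variation}. After preprocessing, and apart from few exceptional coordinates, the truncated second moments of these operator norms sum to $\mathrm{poly}(K)\log(nq/\eps)$. The proof considers the matrix of multiplication by $v_i$ in a basis adapted to the list. Its norm is controlled by its eigenvalues and its antisymmetric part.
\begin{itemize}
\item The eigenvalues are the entries of $v_i$, and their total contribution is bounded by Hellinger distances between components. We show that groups of components that are far apart can be treated separately, even for relative error. Within a group, the distances are small.
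\item The antisymmetric part turns the vectors of the list. By strict convexity, turning increases their total length, and enough of an increase doubles a certain determinant. If we first process $K^2$ suitably chosen coordinates, this determinant can double only $\mathrm{poly}(K)\log(nq)$ times.
\end{itemize}

\subsection{Processing a block of coordinates at once}

We can thus cut the coordinates into few blocks, each of total effect at most a small number $\kappa$, with one further coordinate between consecutive blocks. We replace a whole block by a single mean-zero random vector that keeps the large values of the $v_i$ and the second moments of the small values. The error is of order $\kappa^{4/3}$ per block, and the number of blocks is of order $1/\kappa$. The total error therefore tends to zero with $\kappa$. This replacement needs a smooth test function, so the analysis approximates $|\ip zu|$ by a Euclidean norm of $u$.

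\begin{remark}[Comparison with earlier techniques]
Lists and their compression come from~\cite{Fu26,BCFM26}, and our adapted bases are the barycentric spanners of~\cite{AK08}. Lemma~\ref{lem:pointwise} is a pointwise version of the recursion of~\cite{KECM23,FFYZ26}, which repeatedly subtracts the smallest marginal. Truncating and matching second moments is the classical method of Lindeberg. The analysis of~\cite{ABG26} follows the growth of the absolute value of a scalar martingale, and ours follows the growth of the length of a vector martingale. The new ingredients are the separation of components with relative error, the bound on the total effect of the coordinates, and the algorithms built on these ideas.
\end{remark}

\section{A General Framework for Compressing Lists}\label{sec:framework}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. A norm or seminorm is \emph{Euclidean} if it has the form $u\mapsto\|Xu\|$ for a matrix $X$. The notation $a=e^{\pm\delta}b$ means $e^{-\delta}b\le a\le e^{\delta}b$.

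A \emph{list} $\cU$ is a finite multiset of vectors in $\R^k$, possibly with negative entries. Let $\cU\circ\cV$ be the list of all products $u\circ v$ with $u\in\cU$ and $v\in\cV$, and let $u\circ\cV=\{u\}\circ\cV$. For a seminorm $\Psi$, put $\Psi(\cU)=\sum_{u\in\cU}\Psi(u)$. Define
\[
N_\cU(z)=\sum_{u\in\cU}|\ip zu|,
\qquad
Z(\cU)=\Big\{\sum_{u\in\cU}t_uu:\ t_u\in[-1,1]\Big\}.
\]
The function $N_\cU$ is the support function of the zonotope $Z(\cU)$. We write $\cU\approx_\delta\cV$ if $N_\cU(z)=e^{\pm\delta}N_\cV(z)$ for every $z$.

\begin{fact}\label{fact:lists}
Let $\cU,\cV,\cW$ be lists.
\begin{enumerate}[label=(\alph*)]
\item $N_{\cU\circ\cW}(z)=\sum_{w\in\cW}N_\cU(z\circ w)$. Hence $\cU\approx_\delta\cV$ implies $\cU\circ\cW\approx_\delta\cV\circ\cW$.
\item If $\sum_{w\in\cW}w=\one$, then $N_{\cU\circ\cW}\ge N_\cU$, and so $Z(\cU\circ\cW)\supseteq Z(\cU)$.
\item If $\cU\approx_\delta\cV$, then $\Psi(\cU)=e^{\pm\delta}\Psi(\cV)$ for every Euclidean seminorm $\Psi$.
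\end{enumerate}
\end{fact}
\begin{proof}
Part (a) follows from $\ip z{u\circ w}=\ip{z\circ w}u$, and (b) from the triangle inequality. For (c), use $\|Xu\|=\sqrt{\pi/2}\,\E|\ip{X^\top\xi}u|$, where $\xi$ is a standard Gaussian vector.
\end{proof}

Given $k$ product distributions over $[q]^n$, let $p_i(c)\in[0,1]^k$ be the vector of their marginal probabilities of $c$ at coordinate $i$. Then $\sum_cp_i(c)=\one$. For $S\subseteq[n]$, let $p_S(x)$ be the entrywise product of the $p_i(x_i)$ over $i\in S$, with $p_\varnothing=\one$. Put
\[
\cE_S=\{p_S(x):x\in[q]^S\},\qquad \cE_i=\cE_{\{i\}},\qquad f_z(x)=\ip z{p_{[n]}(x)}.
\]
Thus $\|f_z\|_1=N_{\cE_{[n]}}(z)$. For the $K$ components of the input and $\gamma=(\alpha,-\beta)$, we have $\dtv=\frac12\|f_\gamma\|_1$.

\begin{definition}[frame]
A \emph{frame} of a list $\cU$ spanning $\R^k$ is an invertible matrix $B$ whose columns lie in $Z(\cU)$ and whose \emph{row sums} $\rho_r=\sum_{u\in\cU}|(B^{-1}u)_r|$ are at most $2$ for all $r\in[k]$.
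\end{definition}

In the terminology of~\cite{AK08}, a frame is a $2$-approximate barycentric spanner of $Z(\cU)$. Since $\ip zu=\ip{B^\top z}{B^{-1}u}$, every frame satisfies
\begin{equation}\label{eq:frame}
\|B^\top z\|_\infty\le N_\cU(z)\le2\|B^\top z\|_1,
\qquad
\sum_{u\in\cU}\|B^{-1}u\|\le\sum_{u\in\cU}\|B^{-1}u\|_1\le2k.
\end{equation}
For any invertible $B$ and any list $\cU$, the \emph{exchange} at $r$ replaces column $r$ of $B$ by the point $\sum_u\sgn((B^{-1}u)_r)\,u$ of $Z(\cU)$. By Cramer's rule, it multiplies $|\det B|$ by $\rho_r$.

\begin{lemma}[\cite{AK08}]\label{lem:frame}
A frame of a spanning list of $m$ vectors can be found in time $O(mk^2\log2k)$.
\end{lemma}

\begin{lemma}[compression]\label{lem:compress}
Given a list $\cU$ of $m$ vectors in $\R^k$ and $\delta\in(0,1]$, one can compute a list $\Comp(\cU)\approx_\delta\cU$ of at most $m_0$ vectors in time $O((m+m_0)k^2\log2k)$, either
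\begin{enumerate}[label=(\alph*)]
\item deterministically, with $m_0=(9k^2/\delta)^k$, or
\item with failure probability at most any given $\zeta\in(0,1)$, with $m_0=\lceil256k^3/(\delta\zeta)^2\rceil$.
\end{enumerate}
\end{lemma}

Part (a) is a variant of the compression in~\cite{Fu26}, and part (b) is a weak form of $\ell_1$ row sampling~\cite{DDH09,CP15}. Both lemmas are proved in Appendix~\ref{app:compress}, because we need these particular running times.

\section{Linear-Time Algorithm for Mixtures of Product Distributions}\label{sec:main}

Let $L=\ln(3nq/\eps)$. For components $s,t\in[K]$, define
\[
D_i(s,t)=\sum_{c\in[q]}\Big(\sqrt{p_i(c)_s}-\sqrt{p_i(c)_t}\Big)^2,
\qquad
D(s,t)=\sum_{i=1}^nD_i(s,t).
\]
Set $\Lambda=4K+2\ln\big(8K^2(8nq)^{2K}/\eps\big)=O(KL)$. Join $s$ and $t$ by an edge if $D(s,t)\le\Lambda$, and call the connected components of this graph \emph{clusters}. Since $\sqrt D$ is a Euclidean distance,
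\begin{equation}\label{eq:diam}
D(s,t)\le k^2\Lambda\qquad\text{for all $s,t$ in a cluster of size $k$.}
\end{equation}
For $A\subseteq[K]$, let $\gamma_A$ be $\gamma$ with the entries outside $A$ set to zero. The main theorems follow from two lemmas.

\begin{lemma}\label{lem:clusters}
Let $W=\sum_A\|f_{\gamma_A}\|_1$, where $A$ ranges over the clusters. Then $(1-\eps/8)W\le\|f_\gamma\|_1\le W$.
\end{lemma}

\begin{lemma}\label{lem:one-cluster}
For a cluster $A$ of size $k$, one can deterministically approximate $\|f_{\gamma_A}\|_1$ within a factor $e^{\pm\eps/4}$ in time $O(nqk^2\log2k)+(KL/\eps)^{O(K)}$. If failure probability $1/(100K)$ is allowed, the second term can be reduced to $(KL/\eps)^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand}]
Compute the clusters in time $O(nqK^2)$, apply Lemma~\ref{lem:one-cluster} to each, and output half the sum of the estimates. The output lies between $e^{-\eps/4}$ and $e^{\eps/4}/(1-\eps/8)$ times $\dtv$, as required. In the randomized case, this holds with probability at least $99\%$.

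The total time is $O(nqK^2\log K)+(KL/\eps)^r$, with $r=O(K)$ or $r=O(1)$. Since $L\le2r(3nq/\eps)^{1/(2r)}$,
\[
(KL/\eps)^r\le(2rK/\eps)^r\sqrt{3nq/\eps}\le nq+(3/\eps)(2rK/\eps)^{2r}.
\]
This gives both running times.
\end{proof}

We prove Lemma~\ref{lem:clusters} in Section~\ref{sec:separate} and Lemma~\ref{lem:one-cluster} in Sections~\ref{sec:prep}--\ref{sec:alg}.

\subsection{Separating the clusters}\label{sec:separate}

Consider any $k$ product distributions, and let
\[
\Delta(z)=\max\{|\ip z{p_S(x)}|:\ |S|<k,\ x\in[q]^S\}.
\]
Each $\ip z{p_S(x)}$ is a marginal of $f_z$, so $\Delta(z)\le\|f_z\|_1$. Let $\nu_{S,s}$ be the product distribution that is uniform on the coordinates in $S$ and agrees with component $s$ elsewhere.

\begin{lemma}[pointwise bound]\label{lem:pointwise}
For all $z\in\R^k$ and $x\in[q]^n$,
\[
|f_z(x)|\le(2q)^k\Delta(z)\sum_{|S|<k}\ \sum_{s\in\supp z}\nu_{S,s}(x).
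\]
The double sum has at most $(4n)^k$ terms. In particular, $\|f_z\|_1\le(8nq)^k\Delta(z)$.
\end{lemma}

The proof adapts the recursion of~\cite{KECM23,FFYZ26} and is given in Appendix~\ref{app:pointwise}.

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
The upper bound is the triangle inequality. For the lower bound, let $s,t$ lie in different clusters and let $|S|,|S'|<K$. Since $D_i(s,t)\le2$ and $D(s,t)>\Lambda$,
\[
\sum_x\min\{\nu_{S,s}(x),\nu_{S',t}(x)\}
\le\sum_x\sqrt{\nu_{S,s}(x)\nu_{S',t}(x)}
\le\prod_{i\notin S\cup S'}\Big(1-\frac{D_i(s,t)}2\Big)
\le e^{2K-\Lambda/2}.
\]
Nonnegative numbers satisfy $\min\{\sum_ja_j,\sum_lb_l\}\le\sum_{j,l}\min\{a_j,b_l\}$. Apply Lemma~\ref{lem:pointwise} with $k=K$, and use $\Delta(\gamma_A)\le W$. For distinct clusters $A,A'$ this gives
\[
\sum_x\min\{|f_{\gamma_A}(x)|,|f_{\gamma_{A'}}(x)|\}
\le(2q)^K(4n)^{2K}e^{2K-\Lambda/2}\,W\le\frac{\eps W}{8K^2}.
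\]
Any real numbers $a_A$ satisfy $|\sum_Aa_A|\ge\sum_A|a_A|-2\sum_{\{A,A'\}}\min\{|a_A|,|a_{A'}|\}$, as one sees by separating a term of largest absolute value. Take $a_A=f_{\gamma_A}(x)$ and sum over $x$. There are at most $K^2/2$ pairs, so $\|f_\gamma\|_1\ge W-\eps W/8$.
\end{proof}

\subsection{Preprocessing}\label{sec:prep}

Fix a set $A$ of $k$ components and discard the others. All vectors now lie in $\R^k$, and $\gamma$ denotes the restriction of the weight vector to $A$. This subsection does not require $A$ to be a cluster.

We first find a few coordinates that give a coarse approximation of $\|f_z\|_1$ for all $z$ at once.

\begin{lemma}\label{lem:order}
Let $R=(8nq)^k(4n)^{k^2}$. In time $O(nqk^2+k^5\log2n)$ one can find a nonempty set $H\subseteq[n]$ with $|H|\le k^2$ such that $\|f_z\|_1\le R\cdot N_{\cE_H}(z)$ for all $z$.
\end{lemma}
\begin{proof}
Say that a set of vectors \emph{$C$-spans} $w$ if $w$ is a linear combination of them whose coefficients have absolute values summing to at most $C$.

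From any $m$ vectors, Gram--Schmidt with pivoting selects in time $O(mk^2)$ at most $k$ vectors that $2^k$-span all the others. It repeatedly chooses the vector $w_j$ whose component $w_j^*$ orthogonal to $w_1,\dots,w_{j-1}$ is longest, until all these components vanish. Every input vector then equals $\sum_jc_jw_j^*$ with $|c_j|\le1$. In particular, $w_j^*=w_j-\sum_{l<j}c_{jl}w_l^*$ with $|c_{jl}|\le1$. By induction, $w_1,\dots,w_j$ $2^{j-1}$-span $w_j^*$, which proves the claim.

Divide $[n]$ into groups of $\lceil k/q\rceil$ coordinates, the last possibly smaller, and place the groups at the leaves of a balanced binary tree. A leaf stores the selection from the vectors $p_i(c)$ of its group. An internal node stores the selection from the vectors stored at its children. The tree has at most $\log_2(4n)$ levels, so the vectors at the root $(4n)^k$-span every $p_i(c)$.

For $t=1,\dots,k$, let $H_t$ be the set of coordinates from which the vectors at the root come. Delete these coordinates, and recompute their leaves and the ancestors of those leaves. Let $H$ be the union of the disjoint sets $H_1,\dots,H_k$.

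The tree has $O(n\min\{1,q/k\}+1)$ nodes, and each costs $O((k+q)k^2)$ to build. There are at most $\min\{n,k^2\}$ deletions, and each costs $O(qk^2+k^3\log2n)$. This gives the running time.

Now let $|S|<k$. At most $|S\cap H|$ of the sets $H_t$ meet $S$. We can therefore assign to each $i\in S\setminus H$ its own set $H_t$ disjoint from $S$. Since $i$ was never deleted, the vectors $p_{i'}(c)$ with $i'\in H_t$ $(4n)^k$-span $p_i(x_i)$. Substitute these combinations into $p_S(x)$ and expand. This shows that the vectors $p_{S'}(x')$ with $S'\subseteq H$ $(4n)^{k^2}$-span $p_S(x)$. Each of them satisfies $|\ip z{p_{S'}(x')}|\le N_{\cE_H}(z)$ by Fact~\ref{fact:lists}(b). Hence $\Delta(z)\le(4n)^{k^2}N_{\cE_H}(z)$, and Lemma~\ref{lem:pointwise} completes the proof.
\end{proof}

Renumber the coordinates so that $H=[h]$. Next we make our lists span $\R^k$. In time $O(nqk^2)$, compute
\[
\sigma=\sum_xf_\gamma(x)^2=\sum_{s,t}\gamma_s\gamma_t\prod_{i=1}^n\sum_cp_i(c)_s\,p_i(c)_t.
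\]
If $\sigma=0$, then $\|f_\gamma\|_1=0$ and we are done. Otherwise $0<\sigma\le\|f_\gamma\|_1$, because $|f_\gamma(x)|\le1$. Let $\lambda=\eps\sigma/16$, let $e_1,\dots,e_k$ be the standard basis, and define
\[
\cP_0=\{\one,\lambda e_1,\dots,\lambda e_k\},\qquad
\cP_j=\cP_0\circ\cE_{[j]},\qquad N_j=N_{\cP_j}.
\]
Then $N_j(z)=N_{\cE_{[j]}}(z)+\lambda\|z\|_1$, which is a norm. Fact~\ref{fact:lists}(b), Lemma~\ref{lem:order}, and $\|\gamma\|_1\le2$ give
\begin{equation}\label{eq:prep}
N_0\le N_1\le\dots\le N_n\le R\,N_h,
\qquad
\|f_\gamma\|_1\le N_n(\gamma)\le(1+\eps/8)\|f_\gamma\|_1.
\end{equation}
It remains to approximate $N_n(\gamma)$.

\subsection{The total effect of the coordinates}\label{sec:variation}

For the rest of Section~\ref{sec:main}, $A$ is a cluster. Let $\mu_i(c)=\frac1k\sum_sp_i(c)_s$, and ignore symbols with $\mu_i(c)=0$. Define $v_i(c)$ by
\[
p_i(c)=\mu_i(c)\,(\one+v_i(c)).
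\]
Let $v_i$ be the random vector $v_i(c)$ with $c\sim\mu_i$, drawn independently for each $i$. Then $\E v_i=0$.

For $p=p_i(c)$ and $\mu=\mu_i(c)$, every entry of $p$ is at most $k\mu$. Hence
\[
(p_s-\mu)^2\le\frac1k\sum_t(p_s-p_t)^2\le4\mu\sum_t(\sqrt{p_s}-\sqrt{p_t})^2.
\]
Divide by $\mu$ and sum over $s$, $c$, and $i$. By~\eqref{eq:diam},
\begin{equation}\label{eq:chi}
\sum_{i=1}^n\E\|v_i\|^2\le4\sum_{s,t}D(s,t)\le4k^4\Lambda.
\end{equation}

\subsubsection{Multiplier norms}

For $a\in\R^k$, $0\le j\le n$, and an invertible matrix $B$, define
\[
\|a\|_{(j)}=\max_{z\ne0}\frac{N_j(a\circ z)}{N_j(z)},
\qquad T_B(a)=B^{-1}\diag(a)B,
\qquad\|a\|_B=\|T_B(a)\|_F.
\]
The norm $\|\cdot\|_{(j)}$ is used only in the analysis. The norm $\|\cdot\|_B$ is Euclidean, and with $G=BB^\top$ we have $\|a\|_B^2=\sum_{s,t}a_sa_tG_{st}(G^{-1})_{st}$. It can thus be evaluated in time $O(k^2)$ after $O(k^3)$ preprocessing.

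\begin{lemma}\label{lem:multiplier}
For every $a$, the value $\|a\|_{(j)}$ is nonincreasing in $j$. If $B$ is a frame of a list $\cU\approx_1\cP_j$, then
\[
\frac{\|T_B(a)\|}{15k}\le\|a\|_{(j)}\le15k\,\|T_B(a)\|.
\]
In particular, $\|a\|_{(j)}\le15k\|a\|_B$ and $\|a\|_B\le15k^{3/2}\|a\|_{(j)}$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:lists}(a), $N_{j+1}(a\circ z)=\sum_cN_j(a\circ z\circ p_{j+1}(c))\le\|a\|_{(j)}N_{j+1}(z)$. This is the first claim. By~\eqref{eq:frame}, the ratio $N_j(z)/\|B^\top z\|$ lies between $1/(e\sqrt k)$ and $2e\sqrt k$. The second claim follows from $B^\top(a\circ z)=T_B(a)^\top B^\top z$ and $2e^2\le15$.
\end{proof}

\subsubsection{Bounding a multiplier by the growth it causes}

We use the truncated square $\phi(t)=t^2/(1+t)$ for $t\ge0$. It is increasing, and $\phi(Ct)\le C^2\phi(t)$ for $C\ge1$.

For a unit vector $y$ and any vector $x$ in a Euclidean space, define the \emph{gain}
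\[
g(y,x)=\|y+x\|-1-\ip yx\ \ge0.
\]
Expanding $\|y+x\|^2$ gives
\begin{equation}\label{eq:gain}
g(y,x)\cdot\big(\|y+x\|+1+\ip yx\big)=\|x\|^2-\ip yx^2.
\end{equation}

\begin{lemma}\label{lem:turn}
Let $B$ be a frame of $\cU$. For each nonzero $u\in\cU$, write $B^{-1}u=w_uy_u$ with $w_u>0$ and $\|y_u\|=1$. Then for every $v\in\R^k$, the matrix $T=T_B(v)$ satisfies
\[
\phi(\|T\|)\le4k^3\|v\|^2+128k^8\,\Gamma,
\qquad\text{where }\Gamma=\sum_uw_u\,g(y_u,Ty_u).
\]
\end{lemma}
\begin{proof}
Write $Ty_u=c_uy_u+r_u$ with $r_u\perp y_u$. By~\eqref{eq:gain},
\begin{equation}\label{eq:resid}
\sum_uw_u\|r_u\|^2\le2(1+\|T\|)\,\Gamma.
\end{equation}
Let $C=\sum_uw_uy_uy_u^\top$. By~\eqref{eq:frame}, $\|C\|\le\sum_uw_u\le2k$. For a unit vector $y$, \eqref{eq:frame} also gives
\[
\sum_uw_u|\ip y{y_u}|=N_\cU(B^{-\top}y)\ge\|y\|_\infty\ge k^{-1/2}.
\]
By Cauchy--Schwarz, $y^\top Cy\ge1/(2k^2)$. Thus $\|C^{-1}\|\le2k^2$.

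We have $TC=\sum_uw_uc_uy_uy_u^\top+F$, where the sum is a symmetric matrix and $F=\sum_uw_ur_uy_u^\top$. By Cauchy--Schwarz and~\eqref{eq:resid},
\[
\|F\|_F^2\le\Big(\sum_uw_u\|r_u\|\Big)^2\le4k(1+\|T\|)\,\Gamma.
\]
Hence $T'=C^{-1/2}TC^{1/2}=C^{-1/2}(TC)C^{-1/2}$ is a symmetric matrix plus $C^{-1/2}FC^{-1/2}$. Its antisymmetric part $T'_{\mathrm{as}}$ therefore satisfies
\[
\|T'_{\mathrm{as}}\|_F^2\le\|C^{-1}\|^2\|F\|_F^2\le16k^5(1+\|T\|)\,\Gamma.
\]
Every real square matrix satisfies $\|T'\|_F^2=\tr(T'^2)+2\|T'_{\mathrm{as}}\|_F^2$. Here $\tr(T'^2)=\|v\|^2$, because $T'$ is similar to $\diag(v)$. It follows that
\[
\|T\|^2\le\|C\|\,\|C^{-1}\|\,\|T'\|_F^2\le4k^3\big(\|v\|^2+32k^5(1+\|T\|)\,\Gamma\big).
\]
Dividing by $1+\|T\|$ proves the lemma.
\end{proof}

\subsubsection{Summing over the coordinates}

\begin{lemma}[total effect]\label{lem:variation}
There is a set $J$ with $[h]\subseteq J\subseteq[n]$ and $|J|=O(K^3L)$ such that
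\[
\sum_{i\in[n]\setminus J}\E\phi\big(\|v_i\|_{(i^-)}\big)=O(K^{14}L),
\]
where $i^-$ denotes the largest element of $J$ below $i$.
\end{lemma}
\begin{proof}
Let $V_j>0$ be the largest value of $|\det B|$ over matrices $B$ with columns in $Z(\cP_j)$. By~\eqref{eq:prep}, these zonotopes increase with $j$, and $V_n\le R^kV_h$.

Put $j_0=h$. Given $j_t$, let $B_t$ attain $V_{j_t}$. It is a frame of $\cP_{j_t}$, because no exchange can increase its determinant. Let $j_{t+1}$ be the first $j>j_t$ for which $B_t$ is not a frame of $\cP_j$, and stop if there is none. The columns of $B_t$ still lie in $Z(\cP_{j_{t+1}})$, so some row sum exceeds $2$. An exchange then shows $V_{j_{t+1}}>2V_{j_t}$. The sequence therefore has at most $1+k\log_2R=O(k^3L)$ terms. Let $J=[h]\cup\{j_1,j_2,\dots\}$.

Fix $t$ and write $B=B_t$. Let $W_j=\sum_{u\in\cP_j}\|B^{-1}u\|$. Consider $i\notin J$ with $i^-=j_t$. Then $B$ is a frame of both $\cP_{i-1}$ and $\cP_i$, so $W_i\le2k$. Apply Lemma~\ref{lem:turn} with $\cU=\cP_{i-1}$ and $v=v_i$. Since
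\[
B^{-1}(u\circ p_i(c))=\mu_i(c)\,w_u\,\big(y_u+T_B(v_i(c))\,y_u\big)
\qquad\text{and}\qquad \E T_B(v_i)=0,
\]
we have $\E\Gamma=W_i-W_{i-1}$. Together with Lemma~\ref{lem:multiplier}, this gives
\[
\E\phi\big(\|v_i\|_{(i^-)}\big)\le225k^2\Big(4k^3\E\|v_i\|^2+128k^8(W_i-W_{i-1})\Big).
\]
For each $t$, the differences $W_i-W_{i-1}$ telescope to at most $2k$. Summing over $t$ and using~\eqref{eq:chi}, the total is $O(k^9\Lambda+k^{11}\cdot k^3L)=O(K^{14}L)$.
\end{proof}

\subsection{Replacing a block by a short list}\label{sec:block}

Let $\|\cdot\|_*$ be a Euclidean norm on $\R^k$ that can be evaluated in time $O(k^2)$. We say that it \emph{controls} a Euclidean norm $\Psi$ if $\Psi(a\circ u)\le\|a\|_*\Psi(u)$ for all $a,u$.

\begin{lemma}[block replacement]\label{lem:block}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\kappa\le1/64$, and let $I\subseteq[n]$ satisfy $\sum_{i\in I}\E\phi(\|v_i\|_*)\le\kappa$. In time $O(|I|qk^2+k^3)$ one can construct a list $\cG_I$ of $O(|I|q+k)$ vectors such that
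\[
\Psi(u\circ\cG_I)=e^{\pm C_0k\kappa^{4/3}}\,\Psi(u\circ\cE_I)
\]
for every $u\in\R^k$ and every Euclidean norm $\Psi$ controlled by $\|\cdot\|_*$.
\end{lemma}

The proof uses three estimates on the gain. Their constants do not depend on the dimension.

\begin{fact}\label{fact:gain}
Let $y,y'$ be unit vectors in a Euclidean space, and let $T$ be a linear map with $\|T\|\le t$. Then
\begin{enumerate}[label=(\alph*)]
\item $g(y,Ty)=O(\phi(t))$;
\item $|g(y,Ty)-g(y',Ty')|=O(\phi(t))\cdot\|y-y'\|$;
\item $\big|g(y,Ty)-\frac12(\|Ty\|^2-\ip y{Ty}^2)\big|=O(t^3)$.
\end{enumerate}
\end{fact}
\begin{proof}
Suppose $t\le1/2$, and use~\eqref{eq:gain} to write $g(y,Ty)$ as a quotient. On the unit sphere, the numerator $\|Ty\|^2-\ip y{Ty}^2$ lies in $[0,t^2]$ and is $6t^2$-Lipschitz. The denominator lies in $[2-2t,2+2t]\subseteq[1,3]$ and is $(1+3t)$-Lipschitz. All three claims follow, since $t^2\le2\phi(t)$.

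If $t>1/2$, then $\phi(t)\ge t/3$ and $t,t^2=O(t^3)$. The claims follow because $g(y,Ty)$ is at most $2t$ and is $(1+3t)$-Lipschitz on the sphere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
\emph{Construction.} Let $\tau=\kappa^{1/3}\le1/4$. Call a pair $(i,c)$ with $i\in I$ \emph{large} if $\|v_i(c)\|_*>\tau$, and \emph{small} otherwise. Compute
\[
d=\sum_{\text{large}}\mu_i(c)\,v_i(c)
\qquad\text{and}\qquad
\sum_{\text{small}}\mu_i(c)\,v_i(c)v_i(c)^\top=\sum_{r=1}^k\xi_r\xi_r^\top,
\]
where the $\xi_r$, some possibly zero, come from a Cholesky factorization. Every quadratic form $Q$ then satisfies
\begin{equation}\label{eq:moments}
\sum_rQ(\xi_r)=\sum_{\text{small}}\mu_i(c)\,Q(v_i(c)).
\end{equation}
We have $\phi(t)\ge t\tau/2\ge\tau^2/2$ for $t>\tau$, and $\phi(t)\ge t^2/2$ for $t\le\tau$. Hence
\begin{equation}\label{eq:sizes}
\sum_{\text{large}}\mu_i(c)\le2\kappa^{1/3}\le\frac12,\qquad
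\|d\|_*\le2\kappa^{2/3},\qquad
\sum_r\|\xi_r\|_*^2=\sum_{\text{small}}\mu_i(c)\|v_i(c)\|_*^2\le2\kappa.
\end{equation}
Define a random vector $\tilde v$ with the following atoms:
\begin{itemize}
\item $v_i(c)$ with probability $\mu_i(c)$, for each large pair;
\item $-4d$ with probability $1/4$;
\item $2\sqrt k\,\xi_r$ and $-2\sqrt k\,\xi_r$, each with probability $1/(8k)$, for $r\in[k]$;
\item $0$ with the remaining probability.
\end{itemize}
This is a distribution by~\eqref{eq:sizes}, and $\E\tilde v=0$. The list $\cG_I$ contains, for each atom $a$, the vector $\one+a$ multiplied by the probability of that atom.

For the analysis, we may assume $\Psi(u)=1$. Gains and inner products below refer to the Euclidean structure of $\Psi$. In this structure, multiplication by $a$ has operator norm at most $\|a\|_*$.

\emph{The block to first order.} Relabel $I$ as $\{1,\dots,m\}$, and let $\kappa_i=\E\phi(\|v_i\|_*)$. Put $u_0=u$ and $u_i=u_{i-1}\circ(\one+v_i)$. Then $\E u_i=u$ and $\Psi(u\circ\cE_I)=\E\Psi(u_m)$. Write $u_i=\Psi(u_i)y_i$ with $\Psi(y_i)=1$. For a unit vector $y$, let $G_i(y)=\E g(y,v_i\circ y)$. Since $v_i$ has mean zero and is independent of $u_{i-1}$,
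\begin{equation}\label{eq:step}
\E\Psi(u_i)=\E\Psi(u_{i-1})+\E\big[\Psi(u_{i-1})\,G_i(y_{i-1})\big].
\end{equation}
By Fact~\ref{fact:gain}(a), $0\le G_i\le O(\kappa_i)$. So $1\le\E\Psi(u_i)\le1+O(\kappa)$ for all $i$. Moreover,
\[
\E\big[\Psi(u_i)\,\Psi(y_i-u)^2\big]=2\E\Psi(u_i)-2\ip{\E u_i}u=2\E\Psi(u_i)-2=O(\kappa).
\]
By Cauchy--Schwarz, $\E[\Psi(u_i)\Psi(y_i-u)]=O(\sqrt\kappa)$. By Fact~\ref{fact:gain}(b), the last term of~\eqref{eq:step} is therefore $G_i(u)\pm O(\kappa_i\sqrt\kappa)$. Summing over $i$,
\begin{equation}\label{eq:first-order}
\Psi(u\circ\cE_I)=1+\sum_{i\in I}\sum_c\mu_i(c)\,g(u,v_i(c)\circ u)\pm O(\kappa^{3/2}).
\end{equation}

\emph{Comparison.} Since $\E\tilde v=0$, we have $\Psi(u\circ\cG_I)=1+\E g(u,\tilde v\circ u)$. Large pairs contribute equally here and in~\eqref{eq:first-order}. The atom $0$ contributes nothing, and the atom $-4d$ contributes $O(\|d\|_*^2)=O(\kappa^{4/3})$.

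By Fact~\ref{fact:gain}(c), $g(u,a\circ u)=Q(a)\pm O(\|a\|_*^3)$ for a quadratic form $Q$. By~\eqref{eq:moments}, the quadratic terms of the small pairs and of the atoms $\pm2\sqrt k\,\xi_r$ agree. By~\eqref{eq:sizes}, their cubic terms are $O(\tau\kappa)$ and $O(\sqrt k\,\kappa^{3/2})$, respectively.

Thus $\Psi(u\circ\cG_I)$ and $\Psi(u\circ\cE_I)$ differ by $O(k\kappa^{4/3})$. Both are at least $1$, so their logarithms differ by no more.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

For a sufficiently large absolute constant $C_1$, set
\[
\eta=\frac\eps{32},\quad
\theta=\frac{675k^4}\eta,\quad
\Phi=\frac{C_1K^{25}L}{\eps^2},\quad
\kappa=\Big(\frac\eta{4C_0k\Phi}\Big)^3,\quad
M=\Big\lceil\frac\Phi\kappa\Big\rceil,\quad
\delta=\frac\eta{6M}.
\]
Then $\kappa\le1/64$, both $M$ and $1/\delta$ are $(KL/\eps)^{O(1)}$, and
\begin{equation}\label{eq:budget}
M\big(C_0k\kappa^{4/3}+3\delta\big)\le\eta.
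\end{equation}

Algorithm~\ref{alg:main} runs every compression with accuracy $\delta$. The randomized version uses $\zeta=1/(300KM)$. It aborts if $\cU$ ceases to span $\R^k$ or if more than $M$ rounds are needed. All of its compressions succeed with probability at least $1-1/(100K)$, and we assume below that they do.

\begin{algorithm}[ht]
\caption{Block compression for one cluster}\label{alg:main}
$j\gets0$ and $\cU\gets\cP_0$\;
\While{$j<n$}{
Compute a frame $B$ of $\cU$, and let $\|a\|_*=\theta\|a\|_B$\;
Find the first $j'>j$ with $\sum_{i=j+1}^{j'}\E\phi(\|v_i\|_*)>\kappa$, or let $j'=n$ if there is none\;
Construct $\cG_I$ for $I=\{j+1,\dots,j'-1\}$ by Lemma~\ref{lem:block}\;
$\cU\gets\Comp\big(\cU\circ\Comp(\cG_I)\circ\Comp(\cE_{j'})\big)$ and $j\gets j'$\;
}
\Return $N_\cU(\gamma)$\;
\end{algorithm}

Let $\cU_t$ and $n_t$ be the values of $\cU$ and $j$ after $t$ rounds.

\begin{lemma}[accuracy]\label{lem:accuracy}
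For every $t\le M$ that the algorithm reaches, $\cU_t\approx_{\eps/8}\cP_{n_t}$.
\end{lemma}
\begin{proof}
We use strong induction on $t$. The case $t=0$ is trivial. Let $j=n_t$, and fix $z$ with $N_j(z)=1$. Let $\bar B$ be a frame of the exact list $\cP_j$. Define two Euclidean norms
\[
\Psi_0(u)=\frac\eta{2k}\|\bar B^{-1}u\|,
\qquad
\Psi_1(u)=\sqrt{\ip zu^2+\Psi_0(u)^2}.
\]
By~\eqref{eq:frame}, $\Psi_0(\cP_j)\le\eta$ and $1\le\Psi_1(\cP_j)\le1+\eta$. Also $|\ip zu|\le\|\bar B^{-1}u\|_1\le\sqrt k\,\|\bar B^{-1}u\|$, so
\begin{equation}\label{eq:psi}
\Psi_0\le\Psi_1\le(3k^{3/2}/\eta)\,\Psi_0.
\end{equation}

Let $B$ be the frame computed in a round $r\le t$. By induction, it is a frame of a list $\cU_{r-1}\approx_1\cP_{n_{r-1}}$. Lemma~\ref{lem:multiplier} gives
\[
\|T_{\bar B}(a)\|\le15k\|a\|_{(j)}\le15k\|a\|_{(n_{r-1})}\le225k^2\|a\|_B.
\]
Thus $\Psi_0(a\circ u)\le225k^2\|a\|_B\Psi_0(u)$. By~\eqref{eq:psi} and the choice of $\theta$, the norm $\theta\|\cdot\|_B$ of round $r$ controls both $\Psi_0$ and $\Psi_1$.

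For $\Psi\in\{\Psi_0,\Psi_1\}$, consider the numbers $\Psi(\cU_r\circ\cE_{\{n_r+1,\dots,j\}})$ for $r=0,\dots,t$. The first is $\Psi(\cP_j)$ and the last is $\Psi(\cU_t)$. Passing from $r-1$ to $r$ replaces one factor $\cE_I$ by $\cG_I$ and then performs three compressions. The replacement changes the value by a factor $e^{\pm C_0k\kappa^{4/3}}$, as we see by summing Lemma~\ref{lem:block} over all $u$ in the product of the other factors. Each compression changes it by a factor $e^{\pm\delta}$, by Fact~\ref{fact:lists}(a) and~(c). So~\eqref{eq:budget} gives $\Psi(\cU_t)=e^{\pm\eta}\Psi(\cP_j)$.

Finally, $\Psi_1(u)-\Psi_0(u)\le|\ip zu|\le\Psi_1(u)$ for all $u$. Therefore
\[
e^{-4\eta}\le e^{-\eta}-\eta e^\eta\le N_{\cU_t}(z)\le e^\eta(1+\eta)\le e^{4\eta}.
\]
Since $4\eta=\eps/8$ and $z$ was arbitrary, the induction is complete.
\end{proof}

\begin{lemma}[number of rounds]\label{lem:rounds}
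Algorithm~\ref{alg:main} reaches $j=n$ within $M$ rounds.
\end{lemma}
\begin{proof}
Suppose $n_M<n$. Then each of the first $M$ rounds satisfies $\sum_{i=j+1}^{j'}\E\phi(\theta\|v_i\|_B)>\kappa$. Take $J$ from Lemma~\ref{lem:variation}. The intervals $\{j+1,\dots,j'\}$ of different rounds are disjoint, so at most $|J|$ of them meet $J$. In any other round, every $i$ in the interval has $i^-\le j$. By Lemmas~\ref{lem:accuracy} and~\ref{lem:multiplier}, $\|v_i\|_B\le15k^{3/2}\|v_i\|_{(i^-)}$. Such a round therefore satisfies
\[
\kappa<225k^3\theta^2\sum_{i=j+1}^{j'}\E\phi\big(\|v_i\|_{(i^-)}\big).
\]
Summing over these rounds gives
\[
M\le|J|+\frac{O(k^3\theta^2K^{14}L)}{\kappa}=O\Big(\frac{K^{25}L}{\eps^2\kappa}\Big).
\]
The hidden constant does not depend on $C_1$. For large $C_1$, this contradicts $M\ge\Phi/\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one-cluster}]
Run the preprocessing of Section~\ref{sec:prep} and then Algorithm~\ref{alg:main}. By Lemmas~\ref{lem:accuracy} and~\ref{lem:rounds}, the output is $e^{\pm\eps/8}N_n(\gamma)$. By~\eqref{eq:prep}, this is $e^{\pm\eps/4}\|f_\gamma\|_1$.

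Let $m_0$ be the list size from Lemma~\ref{lem:compress}. A round reads only the coordinates $j+1,\dots,j'$. Finding $j'$, constructing $\cG_I$, and the two inner compressions take time $O(((j'-j)q+m_0)k^2\log2k)$. The frame and the outer compression involve at most $m_0^3$ vectors. The total time, including preprocessing, is
\[
O\big(nqk^2\log2k+Mm_0^3k^2\log2k+k^5\log2n\big).
\]
Here $m_0=(KL/\eps)^{O(k)}$ in the deterministic version, and $m_0=(KL/\eps)^{O(1)}$ in the randomized version.
\end{proof}

\section{Algorithm for Small Error Bounds}\label{sec:particle}

We now prove Theorem~\ref{thm:particle}. The algorithm processes coordinates one at a time with an unbiased sampling step. We charge the variance of each step to the growth in the total length of the list. Clusters are not needed, so we apply Section~\ref{sec:prep} with $A=[K]$.

\subsection{The sampling process}

For the first $h\le K^2$ coordinates we proceed as in~\cite{BCFM26}. Let $\cU_0=\cP_0$ and $\cU_j=\Comp(\cU_{j-1}\circ\cE_j)$, using Lemma~\ref{lem:compress}(b) with $\delta=\eps/(8K^2)$ and $\zeta=1/(500K^2)$. This takes time $K^{O(1)}q/\eps^2$, and $|\cU_h|\le K^{O(1)}/\eps^2$. With probability at least $1-1/500$ we have $\cU_h\approx_{\eps/8}\cP_h$. Fix such a list, and let $B_0$ be a frame of it. (The algorithm aborts if $\cU_h$ does not span $\R^K$.)

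For a large absolute constant $C_2$, set
\[
M=\lceil K\log_2(18000K^3R)\rceil=O(K^3\log2nq),\qquad
m=|\cU_h|+\lceil C_2K^3M/\eps^2\rceil,\qquad\tau=2K/m.
\]
We maintain an invertible matrix $B$, initially $B_0$, and call $w(u)=\|B^{-1}u\|$ the \emph{weight} of $u$. Step $j$, for $j=h+1,\dots,n$, is as follows.
\begin{enumerate}
\item Form $\cV_j=\cU_{j-1}\circ\cE_j$ and discard its zero vectors. While some row sum of $B$ for $\cV_j$ exceeds $2$, perform the corresponding exchange.
\item If an exchange took place, let all of $\cV_j$ be one \emph{group}. Otherwise, let the groups be the sets $u\circ\cE_j$ for $u\in\cU_{j-1}$.
\item From each group of total weight $W>0$, draw $r=\lceil W/\tau\rceil$ independent samples with probability proportional to weight. Rescale each sample to have weight $W/r$. The samples form $\cU_j$.
\end{enumerate}
The output is $\frac12N_{\cU_n}(\gamma)$. The algorithm aborts if it needs more than $M$ exchanges in total. We analyze the process without this cap. It is well defined, because within a step the columns stay in a bounded set and every exchange doubles $|\det B|$.

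Sampling preserves the weight of each group, so the total weight of $\cU_j$ is at most $2K$.

\begin{lemma}\label{lem:population}
For all $j\ge h$, $|\cU_j|\le3m$.
\end{lemma}
\begin{proof}
Initially, and after a step with an exchange, there are at most $m$ vectors. Consider any other step. The group of $u$ has weight $W\ge w(u)$, by the triangle inequality. It produces either one vector of weight $W$ or several of weight more than $\tau/2$. So the number of vectors of weight at most $\tau/2$ does not increase, and it stays at most $m$. The number of heavier vectors is at most $2K/(\tau/2)=2m$.
\end{proof}

\subsection{Analysis of the estimator}

For $z\in\R^K$ and $h\le j\le n$, define a seminorm and a random variable by
\[
F_j^z(u)=N_{u\circ\cE_{\{j+1,\dots,n\}}}(z),\qquad Y_j^z=F_j^z(\cU_j).
\]
We have $F^z_{j-1}(u)=F_j^z(u\circ\cE_j)\ge F_j^z(u)$ and $F_n^z(u)=|\ip zu|$. Given the past, $Y_j^z$ has expectation $F_j^z(\cV_j)=Y_{j-1}^z$. So $(Y_j^z)$ is a nonnegative martingale, with $Y_h^z=e^{\pm\eps/8}N_n(z)$ and $Y_n^z=N_{\cU_n}(z)$.

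Every column $b$ that $B$ has during step $j$ lies in $Z(\cU_h)$ or in $Z(\cV_i)$ for some $i\le j$. Since $F_i^z$ is nonincreasing in $i$,
\begin{equation}\label{eq:columns}
|\ip zb|\le F_j^z(b)\le\max_{h\le i<j}Y_i^z.
\end{equation}

\begin{lemma}\label{lem:exchanges}
With probability at least $1-1/500$, there are at most $M$ exchanges.
\end{lemma}
\begin{proof}
Let $\bar B$ be a frame of $\cP_n$. Each row $z$ of $\bar B^{-1}$ has $N_n(z)\le2$, so $Y_h^z\le6$. Apply the maximal inequality for nonnegative martingales to each of the $K$ rows. With probability at least $1-1/500$, we have $Y_j^z\le3000K$ for all these $z$ and all $j$. By~\eqref{eq:columns}, the entries of $\bar B^{-1}B$ are then always at most $3000K$ in absolute value.

By~\eqref{eq:prep}, $Z(\cP_n)\subseteq eR\cdot Z(\cU_h)$. So the entries of $B_0^{-1}\bar B$ are at most $6R$ in absolute value. Hence $|\det(B_0^{-1}B)|\le(18000K^3R)^K$ throughout. This determinant starts at $1$ and at least doubles with each exchange.
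\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particle}]
Take $z=\gamma$ and drop the superscript. Stop the martingale before step $j$ if $Y_{j-1}>2Y_h$, or if step $j$ would raise the number of exchanges above $M$. Both events are determined before the samples of step $j$ are drawn. Let $Y$ be the final value of the stopped martingale.

In every step that is executed, \eqref{eq:columns} gives $F_j(u)\le2Y_h\|B^{-1}u\|_1\le2\sqrt K\,Y_h\,w(u)$ for all $u$. Write $\hat v=v/w(v)$. Since $W/r\le\tau$, for any vector $x$ the conditional variance contributed by a group $G$ is at most
\begin{equation}\label{eq:variance}
\tau\sum_{v\in G}w(v)\big(F_j(\hat v)-F_j(x)\big)^2
\le4K\tau Y_h^2\sum_{v\in G}w(v)\,w(\hat v-x)^2.
\end{equation}
In a step with an exchange, take $x=0$. The variance of the step is then at most $8K^2\tau Y_h^2$.

In any other step, take $x=\hat u$ for the group of $u$. The vectors of this group sum to $u$, and $w$ is a Euclidean norm. So the last sum in~\eqref{eq:variance} equals $2(W-w(u))$, where $W$ is the weight of the group. The variance of the step is thus at most $8K\tau Y_h^2$ times the increase in total weight. Over a run of consecutive steps without exchanges, these increases sum to at most $2K$.

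There are at most $M$ steps with an exchange and at most $M+1$ runs. Therefore
\[
\mathbf{Var}[Y]\le24K^2\tau(M+1)Y_h^2=\frac{48K^3(M+1)}m\,Y_h^2.
\]
For large $C_2$, Chebyshev's inequality gives $|Y-Y_h|\le\eps Y_h/8$ with probability at least $1-1/500$. In that event, the first stopping rule was not triggered. By Lemma~\ref{lem:exchanges}, the second is triggered with probability at most $1/500$.

Including the first $h$ coordinates, the total failure probability is at most $3/500<1\%$. Otherwise $Y=Y_n=N_{\cU_n}(\gamma)$. Since $Y_h=e^{\pm\eps/8}N_n(\gamma)$, \eqref{eq:prep} shows that the output is within a factor $1\pm\eps$ of $\dtv$.

By Lemma~\ref{lem:population}, each step and each exchange takes time $O(mqK^2)$. As $m\le K^{O(1)}\log(2nq)/\eps^2$, the total is
\[
O\big((n+M)mqK^2\big)\le K^{O(1)}nq\log^2(2nq)/\eps^2.
\]
This bound also covers the preprocessing and the first $h$ coordinates.
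\end{proof}

\appendix

\section{Frames and Compression}\label{app:compress}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
We follow~\cite{AK08}. Start with the identity matrix and perform the exchanges at $r=1,\dots,k$. The list spans $\R^k$, so all row sums are positive and $B$ stays invertible. Its columns $b_1,\dots,b_k$ now lie in $Z(\cU)$.

Let $\ell_r$ be row $r$ of $B^{-1}$ just after the $r$-th exchange. It is the previous row $r$ divided by $\rho_r$, so $|\ip{\ell_r}{b}|\le1$ for all $b\in Z(\cU)$. Also $\ip{\ell_r}{b_r}=1$, and $\ip{\ell_r}{b_s}=0$ for $s<r$. The matrix $X$ with rows $\ell_r$ therefore has $\det(XB)=1$, while $|\det(XB')|\le k!$ for every $B'$ with columns in $Z(\cU)$. Thus $|\det B|$ is within a factor $k!$ of the maximum.

Now perform exchanges as long as some row sum exceeds $2$. After at most $\log_2k!$ of them, $B$ is a frame. An exchange updates each vector $B^{-1}u$ by one pivot operation in time $O(k)$. The total time is $O(mk(k+\log k!))=O(mk^2\log2k)$.
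\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Discard zero vectors. We may assume that $\cU$ spans $\R^k$, since otherwise we can pass to coordinates on its span in time $O(mk^2)$. Compute a frame $B$, and write $B^{-1}u=w_uy_u$ with $w_u>0$ and $\|y_u\|_1=1$. By~\eqref{eq:frame}, $W=\sum_uw_u\le2k$ and $\|B^\top z\|_\infty\le N_\cU(z)$. It therefore suffices to construct a list $\cU'$ with
\begin{equation}\label{eq:goal}
|N_{\cU'}(z)-N_\cU(z)|\le\delta/2\qquad\text{whenever }\|B^\top z\|_\infty\le1.
\end{equation}

For (a), round each entry of each $y_u$ toward zero to a multiple of $\delta/(4k^2)$. There are at most $(9k^2/\delta)^k$ possible results. Using a table, compute for each result $\tilde y$ the sum $\tilde w$ of the corresponding $w_u$, and output $\tilde wB\tilde y$. The error in~\eqref{eq:goal} is at most $W\cdot k\cdot\delta/(4k^2)\le\delta/2$.

For (b), draw $y_1,\dots,y_{m_0}$ independently, choosing $y_u$ with probability $w_u/W$. The alias method does this in time $O(m+m_0)$. Output the vectors $(W/m_0)By_l$. Then $\E N_{\cU'}(z)=N_\cU(z)$.

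Let $\sigma_l$ be independent uniform signs. The contraction principle~\cite[Theorem~4.12]{LT91} gives, for every bounded set of vectors $t$,
\[
\E\sup_t\Big|\sum_l\sigma_l|t_l|\Big|\le2\E\sup_t\Big|\sum_l\sigma_lt_l\Big|.
\]
Symmetrization contributes another factor $2$. Since $\|y_l\|\le1$, we obtain
\[
\E\sup_{\|B^\top z\|_\infty\le1}|N_{\cU'}(z)-N_\cU(z)|
\le\frac{4W}{m_0}\E\Big\|\sum_l\sigma_ly_l\Big\|_1
\le8k\sqrt{\frac k{m_0}}\le\frac{\delta\zeta}2.
\]
By Markov's inequality, \eqref{eq:goal} holds with probability at least $1-\zeta$.
\end{proof}

\section{Proof of the Pointwise Bound}\label{app:pointwise}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Fix $x$, and let $a_i=p_i(x_i)$. For each $S\subseteq[n]$, define vectors $z_0^S=z,z_1^S,\dots,z_n^S$ as follows. Let $\ell_i^S\in[0,1]$ be the smallest entry of $a_i$ on the support of $z_{i-1}^S$, or $0$ if that support is empty. Set
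\[
z_i^S=
\begin{cases}
\ell_i^S\,z_{i-1}^S&\text{if }i\notin S,\\
(a_i-\ell_i^S\one)\circ z_{i-1}^S&\text{if }i\in S.
\end{cases}
\]
Both $z_{i-1}^S$ and $\ell_i^S$ depend only on $S\cap[i-1]$, and the two alternatives sum to $a_i\circ z_{i-1}^S$. By induction on $i$, $\sum_{S\subseteq[i]}z_i^S=z\circ a_1\circ\dots\circ a_i$. Hence $f_z(x)=\sum_{S\subseteq[n]}\ip{z_n^S}\one$.

The support never grows, and each $i\in S$ removes at least one index from a nonempty support. So $z_n^S\ne0$ implies $|S|<k$. For such an $S$, choose $s\in\supp z_n^S\subseteq\supp z$. This index lies in the support at every step, so $\ell_i^S\le(a_i)_s$ for all $i$. We have
\[
\ip{z_n^S}\one=\Big(\prod_{i\notin S}\ell_i^S\Big)\Big\langle z,\ \prod_{i\in S}(a_i-\ell_i^S\one)\Big\rangle,
\]
where the product of vectors is entrywise. The first factor is at most $\prod_{i\notin S}(a_i)_s=q^{|S|}\nu_{S,s}(x)$. Expanding the second gives $2^{|S|}$ terms, each at most $\Delta(z)$ in absolute value. Summing over $S$ proves the pointwise bound.

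The number of pairs $(S,s)$ is at most $k(n+1)^{k-1}\le(4n)^k$. Each $\nu_{S,s}$ is a probability distribution, so summing over $x$ gives $\|f_z\|_1\le(8nq)^k\Delta(z)$.
\end{proof}

\end{document}
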